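\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,indentfirst}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\G{{\mathcal G}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{Unnodal Enriques quotients of a supersingular K3 surface over odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>2$. An Enriques involution of a K3 surface $X$ over $k$ is an involution without fixed points. The quotient is an Enriques surface, called an Enriques quotient of $X$. An Enriques surface is nodal if it contains a smooth rational curve, and unnodal otherwise. A K3 surface is supersingular if its Picard number is 22. Its N\'eron--Severi lattice then has determinant $-p^{2\sigma}$, and $\sigma\in\{1,\dots,10\}$ is its Artin invariant. Jang found a lattice criterion for the existence of an Enriques involution on such a surface, and deduced the following.

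\medskip\noindent
\textbf{Theorem} (\cite{J1}, \cite{J2})
A supersingular K3 surface over $k$ has an Enriques quotient if and only if $\sigma\le5$.

\medskip
This is proved in \cite{J1} for $p=19$ and $p>23$, and in \cite{J2} for all odd $p$ by a deformation argument. Behrens \cite{Be} reproved the cases of small $p$ by computer and studied the number of quotients.

The theorem does not say which Enriques surfaces occur. A general Enriques surface is unnodal, so the first question is whether the quotient can be chosen unnodal. The closest result we know is due to Martin (\cite{Ma}, Remark 4.2). By reducing a complex K3 surface of Picard number 20, he showed that the answer is yes for $\sigma=1$ and infinitely many $p$. We answer the question for all $p$ and $\sigma$.

\medskip\noindent
\textbf{Theorem 4.2.}
Let $X$ be a supersingular K3 surface of Artin invariant $\sigma$ over $k$.

(1) $X$ has an unnodal Enriques quotient if and only if
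$$\sigma\le5,\qquad p^{\sigma}\ge23\qquad\text{and}\qquad p^\sigma\ne25.$$

(2) $X$ has a nodal Enriques quotient if and only if $\sigma\le5$.

\medskip
So the quotient in Jang's theorem can be taken unnodal except for exactly nine pairs $(p,\sigma)$, namely $\sigma=1$ with $p\le19$, and $\sigma=2$ with $p\le5$. The proof needs no computer, and part (2) gives a short new proof of Jang's theorem from his criterion.

Finer information on the smooth rational curves is recorded by Nikulin's root invariant $(R,H)$, where $R$ is a root lattice and $H$ is a subgroup of $R/2R$ (see section 2). Outside finitely many characteristics we determine all the root invariants that occur for a given $X$.

\medskip\noindent
\textbf{Theorem 4.7.}
There is a constant $p_0$ with the following property. Let $X$ be a supersingular K3 surface of Artin invariant $\sigma$ over $k$, with $p>250$ if $\sigma\ge2$ and $p>p_0$ if $\sigma=1$. A pair $(R,H)$ is the root invariant of an Enriques quotient of $X$ if and only if it is the root invariant of a complex Enriques surface and
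$$\rank R<12-2\sigma,\quad\text{or}\quad \rank R=12-2\sigma\ \text{ and }\ \left(\frac{(-1)^\sigma\det R}{p}\right)=-1 .$$

\medskip
Combining Jang's criterion with a change of lattice used by Allcock \cite{Al}, we show that unnodal quotients correspond to lattices of minimum at least 3 in a certain genus of odd positive definite lattices of rank 12. We construct most of these from the icosian ring and pairs of supersingular elliptic curves. We exclude the nine remaining pairs by embedding into unimodular lattices of rank 16.

\section{Enriques involutions and root invariants}

This section collects the geometric results that we use. Lattices are integral and non-degenerate, root lattices are positive definite, $U$ is the hyperbolic plane and $\Gamma=U\oplus E_8(-1)$. We write $L_\ell=L\otimes\Z_\ell$. Intersection numbers are written $(x,y)$. Other forms are written $x\cdot y$, and $x^2$ is the norm of $x$. A root is a vector of norm 2, and a \emph{short} vector is a vector of norm 1 or 2. We freely glue lattices along their discriminant groups, as in \cite{N1}.

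Let $\iota$ be an Enriques involution of a K3 surface $X$ in characteristic different from 2, with quotient $f:X\to Y$. The invariant lattice of $\iota$ is $N=f^*NS(Y)\simeq\Gamma(2)$. Let $M$ be its orthogonal complement in $NS(X)$. Let $P$ be the image of $NS(X)$ under the orthogonal projection to $M\otimes\Q$, so that $M\subset P\subset\frac12M$. We give $P$ the positive definite form
$$x\cdot y=-2(x,y).$$
The \emph{root invariant} of $Y$ is the pair $(R,H)$, where $R$ is generated by the roots of $P$ and $H=\ker(R/2R\to P/M)$ (\cite{N2}; see also \cite{BG}, section 3).

\begin{prop}[\cite{RS}]\label{RS}
Let $X$ be a supersingular K3 surface of Artin invariant $\sigma$ over $k$. Up to isometry, $NS(X)$ is the only even lattice of signature $(1,21)$ with discriminant group $(\Z/p)^{2\sigma}$.
\end{prop}

Its discriminant form has no totally isotropic subspace of dimension $\sigma$, since no even unimodular lattice has signature $(1,21)$.

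\begin{thm}[\cite{J1}, Theorem 4.1 and its proof]\label{Jang}
Let $X$ be a supersingular K3 surface over $k$ and let $N\simeq\Gamma(2)$ be a primitive sublattice of $NS(X)$. Some isometry of $NS(X)$ carries $N$ to the invariant lattice of an Enriques involution if and only if $N^\perp$ has no vector of self intersection $-2$.
\end{thm}

This rests on the crystalline Torelli theorem \cite{Og}. See also \cite{Be}, section 3, and for $p=3$ see \cite{BL}.

We next recall the construction of \cite{Al}, Lemma 1. Let $M$ be an even lattice with $M_2\simeq U(2)^5\oplus U$. Give $M\otimes\Q$ the form $x\cdot y=-2(x,y)$ and put $M^\sharp=M^*\cap\frac12M$, where the dual is taken for the original form. Then $M^\sharp_2\simeq U^5\oplus U(2)$. So $M^\sharp$ has a unique odd overlattice $L$ of index 2, obtained by adding half the sum of the standard basis of $U(2)$. We have $L_2\simeq I_2$, where $I$ denotes the odd unimodular lattice of signature $(10,2)$. At odd primes $L_\ell=M_\ell(-2)$.

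The construction can be reversed for any lattice $L$ with $L_2\simeq I_2$. The lattice $M^\sharp$ is the even sublattice $L^{ev}$, and $M$ is
$$L^\circ=\{x\in L\mid x\cdot L^{ev}\subset2\Z\}$$
with the form $-\frac12x\cdot y$. If $m\in M$ and $(m,m)=-2$, then both coordinates of $m$ in the summand $U$ of $M_2$ are odd, so $m/2\in L$. Also $2L\subset L^\circ$. Hence $m\mapsto m/2$ is a bijection from the $(-2)$-vectors of $M$ to the vectors of norm 1 of $L$.

For a complex Enriques surface, the anti-invariant part of $H^2(X,\Z)$ gives $L=I$. The periods of Enriques surfaces are exactly the oriented negative definite planes in $I\otimes\R$ which are orthogonal to no vector of norm 1 (\cite{Na}, Theorem 1.14; \cite{Al}, Theorem 2). The lattice $P$ is the part of $I^{ev}$ orthogonal to the period. This gives the following description.

\begin{prop}\label{complex}
The root invariants of complex Enriques surfaces are the pairs
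$$\bigl(R,\ \ker(R/2R\to I^{ev}/I^\circ)\bigr),$$
where $K\subset I$ is a primitive positive definite sublattice without vectors of norm 1, whose roots generate a sublattice $R$ of finite index.
\end{prop}

\section{Lattices}

We say that a lattice $L$ has \emph{type $\sigma$} at $p$ if $L_p\simeq F\oplus F'(p)$, with $F$ and $F'$ unimodular, $\rank F'=2\sigma$, and $(-1)^\sigma\det F'$ a non-square modulo $p$. Equivalently, the $p$-part of the discriminant group is $(\Z/p)^{2\sigma}$ and has no totally isotropic subspace of dimension $\sigma$. The type is unchanged if the form is multiplied by a $p$-adic unit. Type 1 means that the $p$-part is an anisotropic plane, and all such planes are isometric. If $L$ has type $\sigma$, the Hasse invariant $\prod_{i<j}(a_i,a_j)_p$ of $L\otimes\Q_p$ is $\left(\frac{(-1)^\sigma\det F'}{p}\right)=-1$.

Let $\G(p,\sigma)$ be the set of odd positive definite lattices of rank 12 and determinant $p^{2\sigma}$ which have type $\sigma$ at $p$.

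\begin{lem}\label{genus}
If $L\in\G(p,\sigma)$, then $\sigma\le5$ and $L_2\simeq I_2$.
\end{lem}
\begin{proof}
Clearly $\sigma\le6$. If $\sigma=6$, then $\det F'$ is a square, which is not allowed. Away from 2, the Hasse invariant of $L$ is $-1$ only at $p$, and that of $I$ is $-1$ only at $\infty$. Both determinants are squares, so the product formula gives $L\otimes\Q_2\simeq I\otimes\Q_2$. Two odd unimodular $\Z_2$-lattices on the same space are isometric (\cite{OM}, 93:16).
\end{proof}

For $L\in\G(p,\sigma)$, the space $V(L)=L/pL^*$ is a non-degenerate quadratic space of dimension $12-2\sigma$ over $\F_p$. For $w$ in $L$ or in $V(L)$ put
$$L^w=\{x\in L\mid x\cdot w\equiv0\bmod p\}.$$

\begin{lem}\label{sub}
If $L\in\G(p,\sigma)$ and $w\in V(L)$ is non-zero and isotropic, then $L^w\in\G(p,\sigma+1)$. Every member of $\G(p,\sigma+1)$ has this form.
\end{lem}
\begin{proof}
Lift $w$ to an isotropic basis vector of a summand $U$ of $L_p$. Passing to $L^w$ replaces this summand by $U(p)$ and changes nothing at other primes. Conversely, a unimodular $\Z_p$-lattice $F'$ of rank at least 4 has a summand $U$, so the step can be reversed.
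\end{proof}

The next lemma is a variant of a comparison theorem of Shimada \cite{Sh}, which is also used in \cite{J1}.

\begin{lem}\label{transfer}
Let $K$ be a positive definite lattice of rank $\rho$ with $p\nmid\det K$. Then $K$ embeds primitively in some $L\in\G(p,\sigma)$ if and only if $K$ embeds primitively in $I$ and
\begin{equation}\label{star}
\rho<12-2\sigma,\quad\text{or}\quad\rho=12-2\sigma\ \text{ and }\ \left(\frac{(-1)^\sigma\det K}{p}\right)=-1 .
\end{equation}
Given either embedding, the other can be chosen so that there is an isometry $L_2\simeq I_2$ which is the identity on $K$.
\end{lem}
\begin{proof}
Suppose that $K\subset L$ is primitive, with complement $Q$. Then $L_p=K_p\oplus Q_p$. So $Q$ has type $\sigma$, and its determinant equals $\det K$ up to squares. Condition (\ref{star}) says exactly that a $\Z_p$-lattice of rank $12-\rho$ with these two properties exists.

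Replace $Q_p$ by the unimodular lattice with the same rank and determinant class, and replace the signature by $(10-\rho,2)$. This changes the Hasse invariant at $p$ and at $\infty$, so the product formula still holds. By \cite{OM}, 72:1, there is a lattice $T$ with these new local data and with $T_\ell\simeq Q_\ell$ for $\ell\ne p$. Glue $K$ to $T$ in the way it was glued to $Q$. The result is odd and unimodular of signature $(10,2)$, so it is $I$. When (\ref{star}) holds, the same argument applies in the opposite direction.
\end{proof}

Let $\Psi$ be a positive definite lattice generated by short vectors. Let $\mu(\Psi)$ be the minimum of $u^2+v^2$ over the pairs $u,v\in\Psi^*$ such that no short vector of $\Psi$ is orthogonal to both. It is additive on orthogonal sums. By orthogonal projection, $\mu(\Psi')\le\mu(\Psi)$ if $\Psi'\subset\Psi$.

\begin{lem}\label{mu}
We have
\begin{gather*}
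\mu(\Z^6)\ge14,\quad\mu(\Z^8)\ge24,\\
\mu(D_5)\ge6,\quad\mu(D_8)\ge19,\quad\mu(D_9)\ge24,\quad\mu(D_{12})\ge42,\\
\mu(A_1)=\tfrac12,\quad\mu(A_5)>4,\quad\mu(A_{12})>24,\quad\mu(E_7)>19,\quad\mu(E_8)>24 .
\end{gather*}
\end{lem}
\begin{proof}
Let $z_j$ be the standard coordinates of $u+iv$, so that $u^2+v^2=\sum|z_j|^2$. For $D_n$ they are distinct up to sign and lie in a single coset of $\Z[i]$ in $\frac12\Z[i]$. Counted up to sign, the smallest values of $|z|^2$ in these cosets are
$$
\begin{array}{cl}
0:&0,1,1,2,2,4,4,5,5,5,5,8,\\[2pt]
\frac12\text{ or }\frac i2:&\frac14(1,5,5,9,13,13,17,17,25,25,25,29),\\[2pt]
\frac{1+i}2:&\frac12(1,1,5,5,5,5,9,9,13,13,13,13).
\end{array}
$$
Partial sums give the bounds for $D_n$. For $\Z^n$ we use the first row without 0.

The value for $A_1$ is clear. For $A_{n-1}$, the unit squares centered at the $n$ points $z_j$ do not overlap. Comparing the integral of $|z|^2$ over their union with the integral over the disc of area $n$ centered at 0 gives $\mu(A_{n-1})\ge\frac{n^2}{2\pi}-\frac n6$.

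For $E_7$ and $E_8$ we may assume that $u^2\le v^2$ and that $u$ is dominant. The vector $v$ has non-zero integral values on the roots orthogonal to $u$. So $v^2$ is at least the norm of the Weyl vector of that root system. This norm is $30$ for $D_5$, $35/2$ for $A_5$, $12$ for $A_4\oplus A_2$ and $42$ for $A_7$. We number the fundamental weights as in \cite{Bo}. The dominant weights of $E_7$ of norm at most $19/2$ are
\begin{itemize}
\item $0,\ \varpi_1,\ \varpi_6,\ \varpi_7,\ 2\varpi_1,\ 2\varpi_7,\ \varpi_1+\varpi_7,\ \varpi_6+\varpi_7$, each orthogonal to a $D_5$;
\item $\varpi_2,\ \varpi_3,\ \varpi_1+\varpi_2,\ \varpi_2+\varpi_7$, each of norm at least $7/2$ and orthogonal to an $A_5$;
\item $\varpi_5$, of norm $15/2$ and orthogonal to $A_4\oplus A_2$.
\end{itemize}
In each case $u^2+v^2>19$. The dominant weights of $E_8$ of norm at most 12 are $0,\varpi_1,\varpi_6,\varpi_7,\varpi_8,2\varpi_8,\varpi_1+\varpi_8$, each orthogonal to a $D_5$, and $\varpi_2$, orthogonal to $A_7$. In each case $v^2\ge30$.
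\end{proof}

We need two more classical results.

\begin{prop}[\cite{Kn}; \cite{CS}, chapter 16]\label{Kneser}
There are six odd positive definite unimodular lattices of rank 16:
$$\Z^{16},\quad E_8\oplus\Z^8,\quad D_{12}^+\oplus\Z^4,\quad(E_7^2)^+\oplus\Z^2,\quad A_{15}^+\oplus\Z,\quad(D_8^2)^+ .$$
Here $\Psi^+$ is a unimodular overlattice of $\Psi$ with the same short vectors. In particular
$$(D_8^2)^+=\Bigl\{(x;y)\in D_8^*\oplus D_8^*\ \Big|\ \sum y_j\equiv2x_1,\ \sum x_j\equiv2y_1\bmod2\Bigr\}.$$
\end{prop}

\begin{prop}[\cite{Vo}, chapter 42]\label{Deuring}
Let $E,E'$ be supersingular elliptic curves over $k$. With the norm $2\deg$, the lattice $\Hom(E,E')$ has rank 4, determinant $p^2$ and type 1 at $p$. Its 2-adic completion is $\Hom(T_2E,T_2E')$, and in suitable bases the degree is the determinant. The sum of $1/|\Aut E|$ over all supersingular curves is $(p-1)/24$.
\end{prop}

For $p\equiv2\bmod3$, let $S^{(p)}$ be the even lattice with basis $\alpha_1,\alpha_2,\tilde u,\tilde v$ and Gram matrix
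$$\begin{pmatrix}2&-1&1&0\\-1&2&0&1\\1&0&2n&n\\0&1&n&2n\end{pmatrix},\qquad n=\frac{p+1}3 .$$
The projections $u,v$ of $\tilde u,\tilde v$ orthogonal to $\langle\alpha_1,\alpha_2\rangle=A_2$ satisfy
\begin{equation}\label{uv}
u^2=v^2=2p/3,\qquad u\cdot v=p/3 .
\end{equation}
So $S^{(p)}$ has determinant $p^2$, and it has type 1 because $-3$ is a non-square modulo $p$.

\section{Enriques quotients of a supersingular K3 surface}

In this section $X$ is a supersingular K3 surface of Artin invariant $\sigma$ over $k$. We first put Jang's criterion in a form that detects rational curves. The argument for the last assertion is the one familiar over the complex numbers (\cite{N2}, \cite{Na}).

\begin{thm}\label{crit}
Every Enriques involution of $X$ determines a lattice $L\in\G(p,\sigma)$ without vectors of norm 1, and every such lattice occurs. The root invariant of the quotient $Y$ is $(R,\ker(R/2R\to L^{ev}/L^\circ))$, where $R$ is generated by the roots of $L$. The surface $Y$ is unnodal if and only if $L$ has no root.
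\end{thm}
\begin{proof}
Let $\iota,f,N,M,P$ be as in section 2. The lattice $N$ is unimodular at odd primes and $NS(X)$ is unimodular at 2. Hence $\det M=2^{10}p^{2\sigma}$, the lattice $M$ has type $\sigma$ at $p$, and $P=M^\sharp$. Moreover $M_2$ has the discriminant quadratic form of $\Gamma(2)_2\simeq U(2)^5$. So $M_2\simeq U(2)^5\oplus F$ with $F$ even unimodular of rank 2, and the determinant forces $F\simeq U$. The construction of section 2 now gives $L\in\G(p,\sigma)$ with $L^{ev}=P$ and $L^\circ=M$. This identifies the root invariant. By Theorem \ref{Jang}, $L$ has no vector of norm 1.

Conversely, let $L\in\G(p,\sigma)$ have no vector of norm 1. By Lemma \ref{genus} we can reverse the construction. We obtain an even negative definite lattice $M$ without $(-2)$-vectors, with $M_2\simeq U(2)^5\oplus U$. Glue it to $\Gamma(2)$ along the 2-parts of the discriminant groups. The result is $NS(X)$ by Proposition \ref{RS}, and Theorem \ref{Jang} supplies the involution.

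A smooth rational curve on $Y$ splits into two disjoint curves $C$ and $\iota C$ on $X$. The projection $(C-\iota C)/2$ of $C$ is then a root of $P$.

Now let $x\in P$ be a root, so that $(x,x)=-1$. There is $d\in NS(Y)/\text{torsion}\simeq\Gamma$ such that $r=x+\frac12f^*d$ lies in $NS(X)$, and $d$ may be changed modulo $2\Gamma$. Since $(r,r)$ is even, $(d,d)\equiv2\bmod4$. We can arrange that $(d,d)=-2$. Indeed, if a coordinate of $d$ in $U$ is odd, we make it 1 and adjust the other. Otherwise $d$ is congruent to a $(-2)$-vector of $E_8(-1)$. Then $(r,r)=-2$, so $r$ or $-r$ is effective by Riemann--Roch. Since $f_*r$ has class $d$, the surface $Y$ carries an effective divisor of negative self intersection. One of its components has negative self intersection, and is a smooth rational curve by adjunction.
\end{proof}

\begin{thm}\label{main}
(1) $X$ has an unnodal Enriques quotient if and only if $\sigma\le5$, $p^\sigma\ge23$ and $p^\sigma\ne25$.

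(2) $X$ has a nodal Enriques quotient if and only if $\sigma\le5$.
\end{thm}

Call $(p,\sigma)$ \emph{good} if some lattice in $\G(p,\sigma)$ has no short vector. By Theorem \ref{crit}, this is equivalent to the existence of an unnodal quotient. We determine the good pairs in four lemmas. The first two use Kneser's method of gluing into a unimodular lattice.

\begin{lem}\label{bad1}
The pairs $(p,1)$ with $p\le19$, and the pair $(3,2)$, are not good.
\end{lem}
\begin{proof}
Let $L\in\G(p,1)$, and let $S$ be a positive definite lattice of rank 4, determinant $p^2$ and type 1. Gluing $L$ to $S$ gives one of the six lattices $\Lambda$ of Proposition \ref{Kneser}, and $L=S^\perp$ in $\Lambda$.

In each case below we choose $S$ with a basis whose first two vectors span a lattice $S_0$. Let $u,v$ be the projections of the other two basis vectors orthogonal to $S_0$. Let $\Phi$ be generated by the short vectors of $\Lambda$ orthogonal to $S_0$. Then $u$ and $v$ take integral values on $\Phi$. If $L$ has no short vector, it follows that
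$$\mu(\Phi)\le u^2+v^2 .$$
We contradict this by Lemma \ref{mu}.

For $p=3,7,11,19$ take $S_0=\Z^2$ and $S=S_0\oplus\langle p\rangle\oplus\langle p\rangle$. Then $u^2+v^2=2p\le38$. The lattice $\Phi$ is $\Z^{14}$, $E_8\oplus\Z^6$, $D_{12}\oplus\Z^2$ or $E_7^2$, so $\mu(\Phi)>38$.

For $p=13$ take $S=\Z\oplus\left(\begin{smallmatrix}2&1\\1&7\end{smallmatrix}\right)\oplus\langle13\rangle$, which has type 1 because $-2$ is a non-square modulo 13. Here $S_0=\Z\oplus A_1$ and $u^2+v^2=39/2$. The lattice $\Phi$ contains $D_9$, $A_{12}$ or $E_7\oplus A_1$, so $\mu(\Phi)>39/2$.

For $p=5,17$ take $S=S^{(p)}$, with $S_0=A_2$. Then $u^2+v^2=4p/3<23$. The lattice $\Phi$ is one of
\begin{equation}\label{list}
\begin{gathered}
\Z^{13},\quad E_6\oplus\Z^8,\quad E_8\oplus\Z^5,\quad D_9\oplus\Z^4,\quad D_{12}\oplus\Z,\\
E_7\oplus A_5\oplus\Z^2,\quad D_5\oplus D_8,\quad A_{12}\oplus\Z,
\end{gathered}
\end{equation}
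so $\mu(\Phi)>23$.

Finally take $p=3$ and $S=A_2\oplus A_2$. In each of the six lattices $\Lambda$, the complement of $A_2\oplus A_2$ contains $A_3$. Any homomorphism $A_3\to\Z/3$ kills a root, because two of any four residues modulo 3 agree. So every $L^w$ contains a root, and $(3,2)$ is not good by Lemma \ref{sub}.
\end{proof}

\begin{lem}\label{bad2}
The pair $(5,2)$ is not good. The pair $(5,3)$ is good.
\end{lem}
\begin{proof}
Suppose that $L\in\G(5,1)$, that $w\in L$ has $w^2\equiv0\bmod5$, and that $L^w$ has no short vector. Then $L$ contains none of $A_5$, $D_4$ and $\Z^3$. Indeed, modulo 5 there are only five residues, three residues up to sign, and two non-zero residues up to sign.

Embed $L=S^\perp$ in $\Lambda$ as above, with $S=S^{(5)}$. Let $\omega=(-1+\sqrt{-3})/2$ and $z=u+\omega v$. By (\ref{uv}),
$$z\cdot z=0,\qquad z\cdot\bar z=5 .$$
For $\Psi\subset\Phi$, let $h(\Psi)$ be the Hermitian norm of the projection of $z$ to the span of $\Psi$. No $A_5$, $D_4$ or $\Z^3$ in $\Phi$ is orthogonal to $z$, and this bounds $h$ from below.

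First, $h(\Z^n)\ge n-2$ and $h(A_5)\ge5/6$. On $D_n$ the coordinates of $z$ lie in one coset of $\Z[\omega]$ in $\frac12\Z[\omega]$. At most three vanish and at most five agree up to sign. The smallest elements of a non-trivial coset are $\pm\epsilon/2$ and then $\pm\epsilon\sqrt{-3}/2$, where $\epsilon^3=1$. The other elements have squared absolute value at least $7/4$. Hence
$$h(D_5)\ge\tfrac54,\quad h(D_8)\ge\tfrac72,\quad h(D_9)\ge\tfrac{17}4,\quad h(D_{12})>5 .$$

Next we show $h(E_7)\ge9/2$. Let $u',v'\in E_7^*$ be the projections of $u,v$. Then
$$h(E_7)=\tfrac12\bigl(u'^2+v'^2+(u'-v')^2\bigr)=\tfrac34u'^2+(v'-\tfrac12u')^2\in\tfrac12\Z .$$
Suppose $h(E_7)\le4$. By the symmetry among $u',v',u'-v'$ we may assume $u'^2\le8/3$. Then $u'^2$ is $0$, $3/2$ or $2$, and the roots orthogonal to $u'$ generate $E_7$, $E_6$ or $D_6$. The projection of $v'$ to this lattice is a weight of norm at most $4$, $23/8$ or $5/2$ respectively. Every such weight is orthogonal to a $D_4$ or an $A_5$. For $E_7$ this follows from the list in Lemma \ref{mu}. For $E_6$ the non-zero norms are $4/3$ and $2$, with orthogonal root systems $D_5$ and $A_5$. For $D_6$ they are $1$, $3/2$ and $2$, with $D_5$, $A_5$ and $D_4\oplus A_1$. This is a contradiction.

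Since $h(\Phi)\le5$ and $D_8\subset E_8$, only the last two lattices in (\ref{list}) remain. In both cases we may assume that $S_0$ is the standard $A_2$ on the first three coordinates.

\smallskip
\emph{The case $\Lambda=(D_8^2)^+$.} Write $z=(t,t,t,a_1,\dots,a_5;b_1,\dots,b_8)$. We have $\sum|b_j|^2\le15/4$. So five of the $b_j$ are $\pm\epsilon/2$ and three are $\pm\epsilon\sqrt{-3}/2$. Then $\sum|a_j|^2\le3/2$, so every $a_j$ is $\pm\epsilon'/2$ with $\epsilon'^3=1$, and $3|t|^2=1/4$. The equation
$$0=z\cdot z=3t^2+\tfrac54\epsilon'^2-\epsilon^2$$
forces $\epsilon'=\epsilon$. The $a_j$ and $b_j$ are also coordinates of $\tilde u+\omega\tilde v$. So the definition of $(D_8^2)^+$ gives $\sum b_j\equiv2a_1\equiv\epsilon$ modulo $2\Z[\omega]$. But $\sum b_j=\epsilon(m+n\sqrt{-3})/2=\epsilon\bigl(\frac{m+n}2+n\omega\bigr)$ with $m,n$ odd. This is a contradiction.

\smallskip
\emph{The case $\Lambda=A_{15}^+\oplus\Z$.} Write $z=(t,t,t,a_1,\dots,a_{13};b)$. No value occurs six times among the $a_j$, so at least 55 of the differences $a_i-a_j$ with $i<j$ are non-zero. Thus $h(A_{12})\ge55/13>4$, and $b=0$. Therefore $\tilde u$, $\tilde v$ and $\tilde u-\tilde v$ are vectors of norm 4 in $A_{15}^+$. Such a vector has the shape $(1,1,-1,-1,0^{12})$ or $\frac12(1^8,(-1)^8)$. If all three had the first shape, at least seven $a_j$ would vanish.

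So $S=S_0+\Z e+\Z e'$, where $e$ has the first shape, $e'$ has the second, $e\cdot e'=2$, and $e$ is not orthogonal to $S_0$. Outside the support of $e$, the vector $e'$ has six coordinates $\frac12$ and six coordinates $-\frac12$. Each of these two sets of six positions must meet the first three positions, and so must the support of $e$. Up to a permutation and a common sign,
\begin{equation}\label{ee}
\begin{aligned}
e&=(0,0,-1;\ 0^5;\ 0^5;\ 1,1,-1;\ 0),\\
e'&=\tfrac12(1,-1,-1;\ 1^5;\ (-1)^5;\ 1,1,-1;\ 0).
\end{aligned}
\end{equation}
The short vectors of $L$ generate $A_4\oplus A_4\oplus A_1\oplus\Z$.

Write $w=(c,c,c;\,*;\,*;\,g_1,g_2,g_3;\,s)$ and compute modulo 5. As $L^w$ has no short vector, we have $g_1\ne g_2$ and $s\ne0$, and each block of five coordinates runs through all residues. Thus each block has sum 0 and sum of squares 0. Put $g=g_1+g_2$. The first sixteen coordinates have sum zero and $w\cdot e=0$, so $3c+g+g_3=0$ and $-c+g-g_3=0$. Hence $c=-g$, $g_3=2g$, and
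$$w^2=7g^2+g_1^2+g_2^2+s^2=3(g_1-g_2)^2+s^2=\pm2\pm1\ne0 .$$
This contradiction and Lemma \ref{sub} show that $(5,2)$ is not good.

\smallskip
On the other hand, $S_0$ and the vectors (\ref{ee}) do span a copy of $S^{(5)}$, with $\tilde u=e'$ and $\tilde v=e$. It is primitive because its discriminant form is anisotropic. So its complement $L$ lies in $\G(5,1)$. Let $w$ have both blocks equal to $(-2,-1,0,1,2)$ and all other coordinates zero. Then $L'=L^w$ lies in $\G(5,2)$. Its short vectors are $\pm\alpha$ and $\pm\beta$, with $\alpha^2=2$, $\beta^2=1$ and $\alpha\cdot\beta=0$. In the 8-dimensional space $V(L')$ choose $y$ orthogonal to $\alpha$ and $\beta$ with $y^2=-3$. Then $(L')^{\alpha+\beta+y}\in\G(5,3)$ has no short vector.
\end{proof}

\begin{lem}\label{good1}
The pair $(p,1)$ is good for every $p\ge23$.
\end{lem}
\begin{proof}
Let $B$ be the icosian ring (\cite{CS}, chapter 8). It is a maximal order in the totally definite quaternion algebra over $\Q(\sqrt5)$ which is unramified at all finite places. Over the integers of $\Q(\sqrt5)$, the form $2x\bar x$ on $B$ is unimodular with square determinant. Give $B$ the norm $\mathrm{Tr}_{\Q(\sqrt5)/\Q}(2x\bar x)$. This is the well known even lattice of rank 8, determinant $5^4$ and minimum 4. Its dual is $B/\sqrt5$, and its discriminant form on $(\Z/5)^4$ has square determinant.

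Suppose that $J$ is an odd positive definite lattice of rank 4, determinant $p^2$ and type 1, and that
\begin{equation}\label{J}
J\text{ has no vector of norm }2,\ 4\text{ or }6 .
\end{equation}
Then $J$ has no vector of norm 1 either. The form on $J/5J$ has square determinant, so we can glue $B$ to $J(5)$ along the 5-parts of the discriminant groups. This gives a lattice $L\in\G(p,1)$. Its vectors have the form $(x/\sqrt5,y/5)$ with $x\in B$ and $y\in J$. The norm of such a vector is $(x^2+y^2)/5$, where $y^2$ is computed in $J$. A non-zero vector with $x=0$ or $y=0$ lies in $J(5)$ or in $B$, so it is not short. For any other short vector, $x^2+y^2\in\{5,10\}$ with $x^2$ even and at least 4. Then $y^2\in\{1,2,4,6\}$, which is excluded. So it is enough to find $J$.

\smallskip
\emph{The case $p\ge43$.} Consider pairs $(E,C)$, where $E$ is a supersingular elliptic curve and $C\subset E$ is a subgroup of order 2. By Proposition \ref{Deuring}, the number of isomorphism classes of pairs is at least
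$$\sum_E\frac6{|\Aut E|}=\frac{p-1}4>10 .$$
Fix $(E,C)$, and count the pairs $(E',C')$ which admit an isogeny $\varphi:E\to E'$ of degree at most 3 with $\varphi(C)\subset C'$. Degree 1 gives one pair. Degree 2 gives at most three with kernel $C$ and two with other kernels. Degree 3 gives at most four. The total is at most 10, so some pair $(E',C')$ admits no such isogeny.

For this pair, the lattice $J'=\{\varphi\in\Hom(E,E')\mid\varphi(C)\subset C'\}$ with the norm $2\deg$ has minimum at least 8. It has index 2 in $\Hom(E,E')$, and $J'_2\simeq U\oplus U(2)$. So $J'$ is the even sublattice of an odd lattice $J$ of determinant $p^2$ and type 1. This $J$ satisfies (\ref{J}).

\smallskip
\emph{The cases $p=23,31,37,41$.} Take $J=\Z^4$ with the following norm.
$$
\begin{array}{ll}
p=23:&5\bigl(x+\frac{z+t}5\bigr)^2+5\bigl(y+\frac{z-t}5\bigr)^2+\frac{23}5(z^2+t^2)\\[4pt]
p=31:&5\bigl(x+\frac{2z}5\bigr)^2+5\bigl(y+\frac{2t}5\bigr)^2+\frac{31}5(z^2+t^2)\\[4pt]
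p=37:&5\bigl(x+\frac{2z}5\bigr)^2+10\bigl(y+\frac z2+\frac{2t}5\bigr)^2+\frac{37}{10}(z^2+2t^2)\\[4pt]
p=41:&3\bigl(x+\frac z3\bigr)^2+5\bigl(y+\frac{2t}5\bigr)^2+\frac{41}{15}(5z^2+3t^2)
\end{array}
$$
These are odd integral lattices of determinant $p^2$. They have type 1 because $-1,-1,-2,-15$ are non-squares modulo $23,31,37,41$ respectively. From the completed squares one reads off that a non-zero norm less than 7 can only be 3 or 5.

\smallskip
\emph{The case $p=29$.} Here we construct $L$ directly. In $\Lambda=(D_8^2)^+$ take $\alpha_1=(1,-1,0,\dots,0)$, $\alpha_2=(0,1,-1,0,\dots,0)$ and
$$
\begin{aligned}
\tilde u&=(1,0,0,\ \ 0,1,-1,1,-2;\ \ 1,0,-1,1,-2,1,2,0),\\
\tilde v&=(1,1,0,\ \ 0,0,-1,2,-1;\ \ 0,1,-1,2,-1,-1,0,2).
\end{aligned}
$$
They span a copy of $S^{(29)}$, which is necessarily primitive. Let $L$ be its complement. Since $\Lambda$ is odd and $S^{(29)}$ is even of odd determinant, $L$ is odd. So $L\in\G(29,1)$. The pairs $(\tilde u_j,\tilde v_j)$ are distinct up to sign for $4\le j\le8$, and also for $9\le j\le16$. Hence no root of $D_5\oplus D_8$ lies in $L$, and $L$ has no short vector.
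\end{proof}

\begin{lem}\label{good2}
(1) For every odd $p$, some lattice in $\G(p,1)$ has a root and no vector of norm 1.

(2) The pair $(p,2)$ is good for $p\ge7$.

(3) The pair $(3,3)$ is good.
\end{lem}
\begin{proof}
(1) Let $D=D_4\oplus D_4$ and let $O=\End(E)$ for a supersingular curve $E$. The bilinear forms on $D^*/D$ and on the 2-part $\frac12O/O$ of the discriminant group of $O(2)$ are both symplectic of dimension 4 over $\F_2$. Gluing $D$ to $O(2)$ by any isometry between them gives a lattice $L$ of determinant $p^2$ and type 1. Its vectors $(x,\varphi/2)$ have norm $x^2+\deg\varphi$. If $\varphi\in2O$ is non-zero then $\deg\varphi\ge4$, and if $\varphi\notin2O$ then $x^2\ge1$. So $L$ has no vector of norm 1, and a root outside $D$ has $x^2=\deg\varphi=1$.

The nine classes of $D^*/D$ with both components non-zero have minimal norm 2. We choose the isometry so that $\varphi=1$ is matched with one of them. Then $L$ has a vector of norm 3, so $L\in\G(p,1)$.

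(2) For $p\ge7$ we have $(p-1)/24>1/6$, so we can choose $E$ with $\Aut E=\{\pm1\}$ or $\{\pm1,\pm i\}$. In the second case, $1$ and $i$ are orthogonal and independent modulo 2. So are two classes $(a,a)$ and $(b,b)$ of $D^*/D$, where $a,b\in D_4^*/D_4$ are distinct and non-zero, and we match $1$ and $i$ with these. In both cases all short vectors of $L$ lie in $D$.

The degree form on $O$ has rank 2 modulo $p$, so there is $\varphi\in O$ with $\deg\varphi\equiv-7\bmod p$. The vector
$$w=\bigl((0,1,2,3),(0,1,2,3),\varphi\bigr)\in D\oplus O(2)$$
has norm $28+4\deg\varphi\equiv0\bmod p$. Its products with the roots of $D$ have absolute value between 1 and 5. Hence $L^w\in\G(p,2)$ has no short vector.

(3) We use the odd Coxeter--Todd lattice, and recall its construction. The Coxeter--Todd lattice $K_{12}$ is even, has discriminant group $(\Z/3)^6$, and has 756 minimal vectors, of norm 4 (\cite{CS}, chapter 4). It has type 3, since there is no even unimodular positive definite lattice of rank 12. At least 2015 non-zero classes of $K_{12}/2K_{12}$ have norm divisible by 4, so one of them contains no minimal vector. Choose $v$ in this class with $v^2\equiv4\bmod8$. The neighbor
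$$\{x\in K_{12}\mid x\cdot v\text{ is even}\}+\Z\,\tfrac v2$$
lies in $\G(3,3)$. Its vectors outside $K_{12}$ have odd norm and are halves of vectors in $v+2K_{12}$. So it has no short vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{crit} and Lemma \ref{genus}, there is no Enriques quotient if $\sigma\ge6$. Let $L\in\G(p,\sigma)$ with $\sigma\le4$. Then $\dim V(L)\ge4$, so $V(L)$ has a non-zero isotropic vector $w$. If $L$ has a root, $w$ can be chosen orthogonal to it, and then the root lies in $L^w$. Therefore (2) follows from Lemma \ref{good2} (1) and Lemma \ref{sub}.

In the same way, if $(p,\sigma)$ is good and $\sigma\le4$, then $(p,\sigma+1)$ is good. By Lemmas \ref{bad1}--\ref{good2}, the least $\sigma$ for which $(p,\sigma)$ is good is 3 for $p=3,5$, is 2 for $7\le p\le19$, and is 1 for $p\ge23$. This proves (1).
\end{proof}

We turn to arbitrary root invariants.

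\begin{thm}\label{roots}
There is a constant $p_0$ with the following property. Assume that $p>250$ if $\sigma\ge2$ and that $p>p_0$ if $\sigma=1$. A pair $(R,H)$ is the root invariant of an Enriques quotient of $X$ if and only if it is the root invariant of a complex Enriques surface and
$$\rank R<12-2\sigma,\quad\text{or}\quad \rank R=12-2\sigma\ \text{ and }\ \left(\frac{(-1)^\sigma\det R}{p}\right)=-1 .$$
\end{thm}
\begin{proof}
We take $p_0\ge13$. A positive definite lattice of rank at most 12 generated by short vectors is the sum of some $\Z^n$ and a root lattice, so its determinant is prime to $p$. The subgroup $H$ depends only on the embedding of $R$ in $L_2$, or in $I_2$. So the conditions are necessary, by Theorem \ref{crit}, Proposition \ref{complex}, and Lemma \ref{transfer} applied to the primitive closure of $R$ in $L$.

Conversely, let $R\subset K\subset I$ be as in Proposition \ref{complex}, of rank $\rho$, and assume (\ref{star}). We need a primitive embedding $K\subset L\in\G(p,\sigma)$ which is 2-adically the given one, such that every short vector of $L$ lies in $K$. Note that if $r$ is a short vector outside $K$, then $R+\Z r$ has determinant prime to $p$. So it spans a non-degenerate subspace of dimension $\rho+1$ in $V(L)$. If $\rho=12-2\sigma$ this is impossible, and any $L$ given by Lemma \ref{transfer} will do. From now on let $\rho<12-2\sigma$.

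\smallskip
\emph{The case $\sigma\ge2$.} By Lemma \ref{transfer}, embed $K$ in a lattice $L\in\G(p,\sigma-1)$. The complement $W$ of $K$ in $V(L)$ has dimension at least 3, and each short vector outside $K$ projects to an anisotropic vector of $W$. Put $m=\lfloor\frac12\dim W\rfloor$. The proportion of the isotropic lines of $W$ which are orthogonal to a given anisotropic vector is
$$\frac{p^{m-1}\pm1}{p^m\pm1}\le\frac2{p+1},$$
with equal signs. The short vectors of $L$ span a lattice of rank at most 10. So there are at most 124 of them up to sign, the maximum being attained by $E_8\oplus\Z^2$. Since $p+1>248$, some non-zero isotropic $w\in W$ is orthogonal to no short vector outside $K$. Then $L^w$ is the required lattice.

\smallskip
\emph{The case $\sigma=1$.} Consider the positive definite 10-dimensional subspaces of $I\otimes\R$ which contain $K$. The rational ones are dense. Those containing a short vector of $I$ outside $K$ form a locally finite union of proper closed submanifolds. So we can enlarge $K$ to a primitive positive definite sublattice $K'\subset I$ of rank 9 with the same short vectors. Put $d=\det K'$, and fix a prime $\ell>2d$. These choices do not depend on $p$. There are only finitely many pairs $(R,H)$, so it is enough to treat $p>4d^2\ell^2$.

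By Lemma \ref{transfer}, embed $K'$ in a lattice $L\in\G(p,1)$. Let $Q$ be the complement, which has rank 3, and let $\pi$ be the projection to $Q\otimes\Q$. Inner products on $\pi(L)$ lie in $\frac1d\Z$. Suppose that $L$ has a short vector $r\notin K'$, and put $x=\pi(r)$. Since $0<d\,x^2\le2d<\ell$, the norm $x^2$ is an $\ell$-adic unit. We have $L_\ell=K'_\ell\oplus Q_\ell$ with $Q_\ell$ unimodular. By Witt's theorem, $Q_\ell$ has a summand $U$ with standard basis $e,e'$ such that $x=e+ce'$ for a unit $c$. Let $L'$ be obtained from $L$ by replacing $e,e'$ with $\ell e,\ell^{-1}e'$ at $\ell$. Then $L'\in\G(p,1)$ contains $K'$ primitively, $L'_2=L_2$, and $x\notin L'_\ell$.

Suppose that $L'$ also has a short vector $r'\notin K'$, and put $x'=\pi(r')\in L'_\ell$. As before, $x'^2$ is an $\ell$-adic unit. The Gram determinant of $x,x'$ is at most 4, and it becomes an integer after multiplication by $d^2\ell^2$. This integer is divisible by $p$, because the form on $Q_p$ has rank 1 modulo $p$. So it is zero. Thus $x'$ is a multiple of $x$, by a factor which is an $\ell$-adic unit. This contradicts $x\notin L'_\ell$. Hence $L$ or $L'$ is the required lattice.
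\end{proof}

\begin{rem}
The bounds in Theorem \ref{main} are exact. In Theorem \ref{roots} we have not computed $p_0$, and we do not claim that 250 is optimal. Some restriction on $p$ is necessary, since by Theorem \ref{main} the statement fails for $R=0$ at $(p,\sigma)=(19,1)$ and $(5,2)$.
\end{rem}

\begin{thebibliography}{OM}
\bibitem[Al]{Al} D. Allcock, The period lattice for Enriques surfaces, Math. Ann. 317 (2000), 483--488.
\bibitem[Be]{Be} K. Behrens, On the number of Enriques quotients for supersingular K3 surfaces, arXiv:2003.02132.
\bibitem[Bo]{Bo} N. Bourbaki, Groupes et alg\`ebres de Lie, Chapitres IV--VI, Hermann, 1968.
\bibitem[BL]{BL} D. Bragg and M. Lieblich, Twistor spaces for supersingular K3 surfaces, arXiv:1804.07282.
\bibitem[BG]{BG} S. Brandhorst and V. Gonz\'alez-Alonso, Orbits of smooth rational curves on Enriques surfaces, arXiv:2507.07516.
\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, Sphere Packings, Lattices and Groups, 3rd ed., Springer, 1999.
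\bibitem[J1]{J1} J. Jang, An Enriques involution of a supersingular K3 surface over odd characteristic, Int. Math. Res. Not. 2014, no. 11, 3158--3175; arXiv:1301.1118.
\bibitem[J2]{J2} J. Jang, N\'eron--Severi group preserving lifting of K3 surfaces and applications, Math. Res. Lett. 22 (2015); arXiv:1306.1596.
\bibitem[Kn]{Kn} M. Kneser, Klassenzahlen definiter quadratischer Formen, Arch. Math. 8 (1957), 241--250.
\bibitem[Ma]{Ma} G. Martin, Automorphisms of unnodal Enriques surfaces, arXiv:1908.00049.
\bibitem[Na]{Na} Y. Namikawa, Periods of Enriques surfaces, Math. Ann. 270 (1985), 201--222.
\bibitem[N1]{N1} V. V. Nikulin, Integral symmetric bilinear forms and some of their applications, Math. USSR Izv. 14 (1980), 103--167.
\bibitem[N2]{N2} V. V. Nikulin, On a description of the automorphism groups of Enriques surfaces, Soviet Math. Dokl. 30 (1984), 282--285.
\bibitem[Og]{Og} A. Ogus, A crystalline Torelli theorem for supersingular K3 surfaces, Progr. Math. 36 (1983), 361--394.
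\bibitem[OM]{OM} O. T. O'Meara, Introduction to Quadratic Forms, Springer, 1963.
\bibitem[RS]{RS} A. N. Rudakov and I. R. Shafarevich, Surfaces of type K3 over fields of finite characteristic, J. Soviet Math. 22 (1983), 1476--1533.
\bibitem[Sh]{Sh} I. Shimada, On normal K3 surfaces, Michigan Math. J. 55 (2007), 395--416.
\bibitem[Vo]{Vo} J. Voight, Quaternion Algebras, Graduate Texts in Mathematics 288, Springer, 2021.
\end{thebibliography}

\end{document}
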